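\documentclass[11pt]{llncs}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\bs}{\setminus}
\newcommand{\nn}{\overline{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\AAA}{\mathcal{A}}
\def\PF{\noindent{\em Proof:} }
\def\QED{\mbox{}\hspace*{\fill}{$\Box$}\medskip}
\def\tsr{\leftrightarrow_{\mbox{\sc ts}}}
\def\tjr{\leftrightarrow_{\mbox{\sc tj}}}
\def\PSPACE{{\sf PSPACE}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\begin{document}

\title{\Large Reconfiguring Independent Sets in Fork-Free and $P_5$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give polynomial-time algorithms that decide whether one independent set can be turned into another by token jumps, in fork-free graphs and in $P_5$-free graphs. We also show that the problem is \PSPACE-complete in $P_7$-free graphs and in $S_{1,2,2}$-free graphs. This determines its complexity in $H$-free graphs for all but three connected graphs $H$. For token sliding, we obtain the classification for every graph $H$.
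\end{abstract}

\section{Introduction}

\noindent{\bf Reconfiguration of independent sets}. In a reconfiguration problem we are given two solutions of a combinatorial problem, and ask whether small changes lead from one to the other through solutions only; see~\cite{Heuvel} for a survey. For independent sets, picture a token on each vertex of the set. Under {\em token jumping} (TJ), a step moves one token to any other vertex. Under {\em token sliding} (TS), the token has to move along an edge. The tokens must form an independent set at all times. The two decision problems are called TJ-Reachability and TS-Reachability, and both are \PSPACE-complete in general~\cite{HD,Ito,KMM}.
\medskip

\noindent{\bf $H$-free graphs}. A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. Let $P_t$ be the path on $t$ vertices, and let $S_{a,b,c}$ be the tree formed by three paths of lengths $a,b,c\ge 1$ with a common end, its {\em center}. The {\em claw} is $S_{1,1,1}$ and the {\em fork} is $S_{1,1,2}$.

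Bonsma, Kami\'nski and Wrochna~\cite{BKW} solved both reachability problems in polynomial time in claw-free graphs, extending an algorithm of Ito et al.~\cite{Ito} for matchings. Both problems are also polynomial in $P_4$-free graphs~\cite{Bonsma,KMM}. The work closest to ours is by Bartier, Bousquet and M\"uhlenthaler~\cite{BBM}. They showed that for connected $H$, both problems are \PSPACE-complete in $H$-free graphs unless $H$ is a path or some $S_{a,b,c}$. They also extended the claw-free algorithm to fork-free graphs for sliding, and hence for jumping between {\em maximum} independent sets. They left open the general case of jumping in fork-free graphs, and asked about $P_5$-free graphs. Sliding is in fact hard in $P_5$-free graphs, because it is hard in split graphs~\cite{Split}.
\medskip

\noindent{\bf Our results}. We answer both questions for jumping: TJ-Reachability can be solved in polynomial time in fork-free graphs and in $P_5$-free graphs (Theorem~\ref{thm:main}). With~\cite{BBM}, the whole main theorem of~\cite{BKW} therefore holds for fork-free graphs.

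We then ask how much further one can go. We prove that TJ-Reachability is \PSPACE-complete in $P_7$-free graphs and in $S_{1,2,2}$-free graphs. This classifies the problem for every connected $H$ except $P_6$, $S_{1,1,3}$ and $S_{1,1,4}$ (Theorem~\ref{thm:TJclass}). We do not settle these three cases. For sliding we classify all graphs $H$, connected or not, which takes only a short argument on top of~\cite{BBM,Split} (Theorem~\ref{thm:TSclass}).

One of our reductions shows that reconfiguring weighted matchings above a weight threshold is \PSPACE-complete, even in bipartite graphs with weights $5$, $6$ and $7$. So the claw-free algorithm has no analogue for weight thresholds, unless ${\sf P}=\PSPACE$. In this model, that also answers the question in~\cite{Ito} about weighted matchings. The positive result of~\cite{IKKKO} concerns a different model, in which edges are exchanged between maximum weight matchings.

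Both algorithms first enlarge the given sets as far as possible and compare them only afterwards. This strategy, and our treatment of disjoint unions, follow the algorithms for cographs~\cite{Bonsma} and for bounded modular-width~\cite{Modular}. The two hardness proofs are in the appendix, and their statements carry a star.

\section{Preliminaries}

Throughout, $G$ is a finite simple graph with vertex set $V$, and $n=|V|$. We identify a vertex set $X$ with the subgraph that it induces. Thus we speak of connected sets, of the components of $X$, and of its independence number $\alpha(X)$. The set of vertices outside $X$ with a neighbor in $X$ is $N(X)$, and we put $N[X]=X\cup N(X)$ and $\nn(X)=V\bs N[X]$. Two disjoint sets are {\em complete} ({\em anticomplete}) to each other if all (none) of the edges between them are present. We abbreviate $X\cup\{v\}$ and $X\bs\{v\}$ to $X+v$ and $X-v$. {\em Maximal} means maximal under inclusion.

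We write $I\tjr J$ or $I\tsr J$ if jumps or slides, respectively, lead from $I$ to $J$. A slide from $u$ to $v$ is denoted by $u\to v$. Note that a jump from a maximal independent set is always a slide.

It is convenient to let the number of tokens vary. A {\em $k$-sequence} is a sequence of independent sets of size at least $k$, in which each step adds or removes one vertex. If there is one from $I$ to $J$, then $J$ is {\em $k$-reachable} from $I$. The number $s=|I|-k$ is the {\em slack} of $I$. We call $I$ {\em $k$-optimal} if no larger set is $k$-reachable from it.

Let $I$ and $J$ be independent sets. A {\em piece} of $J$ (with respect to $I$) is a pair $(A,B)$ such that $A\subseteq I$, $B\subseteq J$, and $A\cup B$ is a component of the symmetric difference $I\Delta J$. All neighbors of $B$ in $I$ then lie in $A$, so $(I\bs A)\cup B$ is independent. We use the following known results.

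\begin{thm}[\cite{KMM}]
\label{thm:KMM}
If $I$ and $J$ are independent sets of size $k+1$, then $I\tjr J$ if and only if $J$ is $k$-reachable from $I$.
\end{thm}

\begin{thm}[\cite{Alekseev,LVV}]
\label{thm:MIS}
In polynomial time, one can find a maximum independent set in a fork-free graph, and a maximum weight independent set in a $P_5$-free graph.
\end{thm}

\begin{lem}[\cite{Alekseev}]
\label{lem:complex}
A connected bipartite fork-free graph is a path, a cycle, or a {\em complex}, that is, a bipartite graph in which every vertex has at most one nonneighbor on the other side.
\end{lem}

\begin{thm}[\cite{BBM}]
\label{thm:BBM}
TS-Reachability is polynomial in fork-free graphs. If $H$ is connected and is neither a path nor some $S_{a,b,c}$, then TS-Reachability and TJ-Reachability are \PSPACE-complete in $H$-free graphs.
\end{thm}

The next observation is also essentially from~\cite{BBM}.

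\begin{lem}
\label{lem:count}
Let $c$ have at least three neighbors in an independent set $I$. If a slide from $I$ decreases the number of tokens in $N(c)$, then $G$ contains an induced fork that is anticomplete to $I\bs N(c)$.
\end{lem}
\PF
Let the slide be $x\to x'$. Then $x\in N(c)$ and $x'\notin N[c]$, and $x$ is the only neighbor of $x'$ in $I$. Take $c$, $x$, $x'$ and two more vertices of $N(c)\cap I$.
\QED

\section{Slack One in Fork-Free Graphs}
\label{sec:one}

In this section and the next, $G$ is fork-free, and our first aim is to recognize $k$-optimal sets. With slack one, the only difficulty is a pair of tokens that is complete to three independent vertices. We show that if this pair cannot free itself, then the other tokens cannot help it.

\begin{lem}
\label{lem:trap}
Let $I=T\cup A$ be independent, with $T\cap A=\emptyset$ and $|A|=2$. Let $B=\{u_1,u_2,u_3\}$ be an independent set with $N(u_i)\cap I=A$ for all $i$. Suppose that every set obtained from $I$ by slides that leave the tokens on $T$ in place is maximal. Then every vertex of $B$ has at least two neighbors in every set $J$ with $I\tsr J$.
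\end{lem}
\PF
Let $\mathcal{P}$ be the family of pairs $A'$ such that $T\cup A'$ is obtained by such slides. Every pair in $\mathcal{P}$ is complete to $B$. Otherwise, consider a first slide $a\to x$ that violates this. Let $a'$ be the other moving token. We have $x\notin B$, and we may assume that $x$ is not adjacent to $u_3$. Slide $a'\to u_3$. If $x$ is not adjacent to $u_1$, then $u_1$ can now be added. If it is, then $u_2$ can be added after the slide $x\to u_1$. Both contradict the hypothesis.

We show by induction on the number of slides that every $J$ with $I\tsr J$ has the form $T'\cup\{a,a'\}$, where $\{a,a'\}\in\mathcal{P}$, the set $T'$ is anticomplete to $B$, and
\begin{equation}
\label{eq:trap}
|N(x)\cap T'|=|N(x)\cap T|\quad\mbox{for every vertex $x$ with at least two neighbors in $B$.}
\end{equation}
This implies the lemma. Note that no token can slide from such a set into $B$.

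Consider a slide $t\to t'$ with $t\in T'$. If $t'$ were adjacent to $u_i$, then $\{u_i,a,a',t',t\}$ would be a fork with center $u_i$. So $\{t,t'\}$ is anticomplete to $B$. A vertex $x$ with two neighbors in $B$ is adjacent to both or neither of $t,t'$, since otherwise it is the center of a fork. Hence~(\ref{eq:trap}) is preserved.

Now consider a slide $a\to x$. Then $x$ has no neighbor in $T'+a'$, and $x\notin T$ because $T+a$ is independent. It suffices to show that $x$ has no neighbor in $T$, for then $\{x,a'\}\in\mathcal{P}$. If $x$ has two neighbors in $B$, this follows from~(\ref{eq:trap}). Otherwise we may assume that $x$ is adjacent to neither $u_1$ nor $u_2$. A neighbor $t\in T$ of $x$ would then give the fork $\{a,u_1,u_2,x,t\}$ with center $a$.
\QED

\begin{propo}
\label{propo:one}
Let $I$ be an independent set of size $k+1$. In polynomial time, we can find a larger $k$-reachable set or conclude that $I$ is $k$-optimal.
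\end{propo}
\PF
We maintain a set $Y$ of vertices, each of which has at least two neighbors in every $J$ with $I\tsr J$. By Lemma~\ref{lem:count}, we may start with all vertices that have at least three neighbors in $I$. Compute a maximum independent set $K$ of $G-Y$.

Suppose that $|K|=|I|$. Then every $J$ with $I\tsr J$ is maximum in $G-Y$ and dominates $Y$, so it is maximal in $G$. A $k$-sequence from $I$ can therefore only perform slides, and $I$ is $k$-optimal.

Otherwise $K$ has a piece $(A,B)$ with $|B|>|A|$. If it is a path $b_0,a_1,b_1,\ldots,a_r,b_r$, we slide $a_i\to b_{i-1}$ for $i=1,\ldots,r$ and add $b_r$. If not, it is a complex by Lemma~\ref{lem:complex}. Vertices of $B$ have at most two neighbors in $A$, so $|A|\le 3$. If $|A|=3$, then every vertex of $B$ has a nonneighbor in $A$, which forces $|B|\le 3$, a contradiction. So $|A|\le 2$.

If $|A|\le 1$, we remove $A$ and add $B$. If $|A|=2$ and some $b\in B$ has only one neighbor in $A$, we slide that token to $b$, remove the other token of $A$, and add $B-b$. In the remaining case $|A|=2$ and $B$ is complete to $A$. We then search the $O(n^2)$ sets obtained by sliding only the two tokens on $A$. If one of them is not maximal, we add a vertex to it. If all are maximal, Lemma~\ref{lem:trap} allows us to put three vertices of $B$ into $Y$, and we repeat.
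\QED

\section{Larger Slack in Fork-Free Graphs}
\label{sec:two}

Now fix an independent set $I$ with slack $s=|I|-k\ge 2$. For $v\notin I$, write $d(v)=|N(v)\cap I|$, and let $L=\{v\notin I: d(v)\le s\}$. These are the vertices that can be added once their neighbors have been removed. For $T\subseteq I$ with $|T|=s+1$, let
\[X_T=\{v\notin I: N(v)\cap I\subseteq T \mbox{ and } d(v)\ge s\}.\]
Let $O_T$ be the union of those components of the {\em complement} of $G[X_T]$ that contain a vertex of $L$. A piece $(A,B)$ is {\em cheap} if $B\subseteq L$, or if $|A|=s+1$ and $B\subseteq O_A$. We will see that, when $I$ is $k$-optimal, these are the only pieces that can arise.

\begin{lem}
\label{lem:cheap}
\begin{enumerate}[(a)]
\item If $B\subseteq O_T$ is independent and nonempty, then $(I\bs T)\cup B$ is $k$-reachable from $I$.
\item If $(A,B)$ is a cheap piece and $|B|\ge|A|$, then $(I\bs A)\cup B$ is $k$-reachable from $I$.
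\end{enumerate}
\end{lem}
\PF
(a) Take a path $x_0,\ldots,x_r$ in the complement of $G[X_T]$ with $d(x_0)=s$ and $x_r\in B$. Remove the $s$ neighbors of $x_0$, add $x_0$, and remove the last vertex of $T$. The set now has size $k$. For $i=1,\ldots,r$, add $x_i$ and remove $x_{i-1}$. Finally add $B-x_r$.

(b) By (a), we may assume that $B\subseteq L$. If the piece is a path or a cycle, add the vertices of $B$ in their order along it, each time removing the remaining neighbors first. At most $i+1$ vertices are removed before the $i$th addition, so the size never drops below $|I|-2\ge k$. If the piece is a complex, then $|A|\le s+1$. If $|A|\le s$, remove $A$ and add $B$. If $|A|=s+1$, then $d(b)=s$ for all $b\in B$, so $B\subseteq O_A$ and (a) applies.
\QED

\begin{lem}
\label{lem:invariant}
Suppose that $\alpha(I\cup L)=|I|$, and that $\alpha(O_T)\le s+1$ for every set $T=N(v)\cap I$ with $d(v)=s+1$. Then $I$ is $k$-optimal, and every piece of every $k$-reachable set is cheap.
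\end{lem}
\PF
Every cheap piece $(A,B)$ has $|B|\le|A|$. If $B\subseteq L$, this follows from the first hypothesis. Otherwise $A=N(v)\cap I$ for some $v\in B$, and it follows from the second. So it suffices to prove the statement about pieces, which we do by induction along a $k$-sequence. Let all pieces of $J$ be cheap.

Adding or removing a vertex $a\in I$ only deletes or creates the cheap piece $(\{a\},\emptyset)$. Removing a vertex outside $I$ breaks one piece $(A,B)$ into smaller pieces $(A',B')$. If $B'\not\subseteq L$, then $|A|=s+1$ and some vertex of $B'$ is complete to $A$. Thus $A'=A$ and $B'\subseteq O_A$, and the new pieces are cheap.

It remains to consider adding a vertex $z\notin I$. Let $(A,B)$ be the piece of $J+z$ that contains $z$. The other pieces of $J+z$ are pieces of $J$, so they are cheap. Hence $|I|-s\le|J|\le|I|-|A|+|B-z|$, that is,
\begin{equation}
\label{eq:size}
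|B-z|\ge|A|-s.
\end{equation}
We may assume that $B\not\subseteq L$. Then the piece has a vertex of degree at least $s+1\ge 3$, so it is a complex and $|A|\ge s+1$.

Suppose that $|A|\ge s+2$. By~(\ref{eq:size}) there are two vertices $b,b'\in B-z$. As the piece is a complex, they lie outside $L$, have a common neighbor in $A$, and together dominate $A$. So one piece of $J$ contains $A+b$, and this piece is not cheap, a contradiction.

Thus $|A|=s+1$ and $B\subseteq X_A$. By~(\ref{eq:size}) there is a vertex $b\in B-z$. If $d(b)=s$, then $b\in O_A$ by definition. If $d(b)=s+1$, then $b\in O_A$ because the piece of $J$ containing $b$ is cheap. Since $B$ is independent, it lies in one component of the complement of $G[X_A]$. Hence $B\subseteq O_A$.
\QED

\begin{propo}
\label{propo:two}
Let $|I|\ge k+2$. In polynomial time, we can find a larger $k$-reachable set or conclude that $I$ is $k$-optimal. If $I$ is $k$-optimal and $|J|=|I|$, we can decide in polynomial time whether $J$ is $k$-reachable from $I$.
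\end{propo}
\PF
We test the hypotheses of Lemma~\ref{lem:invariant} using Theorem~\ref{thm:MIS}. If the first fails, a maximum independent set of $I\cup L$ has a cheap piece with $|B|>|A|$, and Lemma~\ref{lem:cheap}(b) gives a larger set. If the second fails, Lemma~\ref{lem:cheap}(a) does. If both hold, then $I$ is $k$-optimal.

Now let $I$ be $k$-optimal, so that both hypotheses hold. If $J=I$, we answer YES, and if $J$ has a piece that is not cheap, we answer NO. Otherwise all pieces satisfy $|B|\le|A|$, and hence $|B|=|A|$, because $|J|=|I|$. We replace $I$ by $(I\bs A)\cup B$ for one of them. By Lemma~\ref{lem:cheap}(b) the new set is $k$-reachable from the old one, so it is again $k$-optimal. It is closer to $J$, and we repeat.
\QED

\section{Linking Flips in $P_5$-Free Graphs}
\label{sec:P5}

In this section $G$ is $P_5$-free, and $I$ is an independent set with slack $s=|I|-k\ge 0$. We are also given positive integer vertex weights $w$ such that
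\begin{equation}
\label{eq:w}
|X|>|Y|\ \mbox{ implies }\ w(X)>w(Y)\qquad\mbox{for all } X,Y\subseteq V.
\end{equation}
We want to find a $k$-reachable set that is heavier than $I$, if there is one. Now a $k$-sequence may lead to sets that bear no simple relation to $I$. We will show that it can be traced in a polynomial family of sets, built from the nonneighborhoods of a few vertices. Such nonneighborhoods were used by Farber~\cite{Farber} to count maximal independent sets in $2K_2$-free graphs.

For a connected set $F$ and a component $D$ of $\nn(F)$, let $C_D$ be the component of $\nn(D)$ that contains $F$. A set $Q$ {\em splits} $D$ if $D$ meets $N[Q]$ but is not contained in it.

\begin{lem}
\label{lem:sep}
Let $F$ be connected, and let $D$ be a component of $Z=\nn(F)$.
\begin{enumerate}[(a)]
\item $N(C_D)=N(D)$, and every vertex of $N(D)$ is complete to $D$ or to $C_D$.
\item Every component of $\nn(D)$ other than $C_D$ is a component of $Z$.
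\item A connected set $Q\not\subseteq Z$ splits at most one component of $Z$. If it splits $D$, then some vertex of $Q$ is complete to $C_D$.
\end{enumerate}
\end{lem}
\PF
(a) We have $N(C_D)\subseteq N(D)\subseteq N(F)$ and $F\subseteq C_D$, which gives the equality. If $z\in N(D)$ is complete to neither set, then each of them contains an edge with exactly one end adjacent to $z$. These two edges and $z$ induce a $P_5$.

(b) Such a component is anticomplete to $F$, and its neighbors lie in $N(D)\subseteq N(F)$.

(c) If $Q$ splits $D$, then $D$ has an edge $xx'$ with $x\in N(Q)$ and $x'\notin N[Q]$. Suppose that another component has such an edge $yy'$. A shortest path from $x$ to $y$ with interior in $Q$, extended by $x'$ and $y'$, is then an induced path on at least five vertices, which is impossible. Finally, $Q$ is connected, meets $N[D]$ and is not contained in $D$, so it contains a vertex of $N(D)$. This vertex is not adjacent to $x'$, and (a) applies.
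\QED

For every connected set $D$, fix a maximum weight independent subset $\mu(D)$, taking $\mu(D)=I\cap D$ whenever possible. For an arbitrary set $X$, let $\mu(X)$ be the union of $\mu(D)$ over the components $D$ of $X$. By~(\ref{eq:w}), $|\mu(X)|=\alpha(X)$. Let $\QQ_0$ be the family of all sets of at most four vertices. Let $\QQ_{i+1}$ consist of the components of the sets $\nn(Q)$ with $Q\in\QQ_i$, and put $\QQ=\QQ_0\cup\QQ_1\cup\QQ_2$.

The vertices of the {\em auxiliary graph} $\AAA$ are $I$ and all sets $\mu(\nn(Q\cup Q'))$ of size at least $k$, where $Q,Q'\in\QQ$. Two of them are adjacent if their union is independent. By Theorem~\ref{thm:MIS}, $\AAA$ can be constructed in polynomial time. We write $P\approx P'$ if $P$ and $P'$ are in the same component of $\AAA$. Clearly $P'$ is then $k$-reachable from $P$.

A {\em block} is a connected set $D$ with $N(D)\cap I=\emptyset$. It is {\em small} if $|I\cap D|\le s$, and {\em large} otherwise. If $D$ is a block, then so is every component of $\nn(D)$. We call the instance {\em reduced} if $I$ is maximal and the following hold.
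\begin{enumerate}[(R1)]
\item If $D\in\QQ_1$ is a large block, then all components of $\nn(D)$ are small.
\item If $D\in\QQ_1\cup\QQ_2$ is a small block, then $\mu(D)=I\cap D$.
\end{enumerate}
An instance that violates (R1) falls apart into smaller ones.

\begin{lem}
\label{lem:reduce}
Let $D$ be a large block and $W$ a large component of $\nn(D)$. A set heavier than $I$ is $k$-reachable from $I$ if and only if, for some component $X$ of $G-N(W)$, a set heavier than $I\cap X$ is $(|I\cap X|-s)$-reachable from $I\cap X$ in $G[X]$.
\end{lem}
\PF
An improvement inside $X$ can be carried out in $G$, with the other tokens left in place. Suppose that no $X$ admits one. We show by induction along a $k$-sequence from $I$ that each set $J$ avoids $N(W)$, and that $J\cap X$ is $(|I\cap X|-s)$-reachable from $I\cap X$ in $G[X]$ for all $X$. Such a set $J$ has $w(J\cap X)\le w(I\cap X)$ for all $X$, so it is not heavier than $I$.

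Let $J$ have these properties. The components $W$ and $C_W\supseteq D$ of $G-N(W)$ are large, so $J$ meets both. By Lemma~\ref{lem:sep}(a), no vertex of $N(W)$ can be added to $J$. So the next set $J'$ differs from $J$ within one component $X$. By~(\ref{eq:w}), $J'$ has at most as many vertices as $I$ in every other component. Hence $|J'\cap X|\ge|I\cap X|-s$, as required.
\QED

A {\em flip} is a pair $(M,M')$ of distinct maximal independent sets such that $|M\cap M'|\ge k$ and the {\em difference} $F=M\Delta M'$ is connected. Its {\em region} is $Z=\nn(F)$.

\begin{lem}
\label{lem:flip}
For every flip, $M\cap Z=M'\cap Z=M\cap M'$, and this set meets every component of $Z$. Moreover, $N[F]=N[Q]$ for some $Q\in\QQ_0$.
\end{lem}
\PF
The equalities hold because $M\cap M'$ is anticomplete to $F$. Every vertex of $Z$ is in $M$ or has a neighbor in $M\bs F=M\cap Z$, so $M$ meets every component of $Z$.

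The graph $F$ is connected, bipartite and $P_5$-free, with nonempty sides $A$ and $B$. Two vertices on the same side have a common neighbor in $F$, and therefore have nested neighborhoods in $F$. So some $a\in A$ is complete to $B$, and some $b\in B$ is complete to $A$. Let $X=\nn(\{a,b\})$. We claim that the sets $N(b')\cap X$ with $b'\in B$ are nested. Otherwise there are $b',b''\in B$ and $x',x''\in X$ such that the only edges between these two pairs are $b'x'$ and $b''x''$. Then $x',b',a,b'',x''$ is an induced path if $x'x''$ is not an edge, and $b,a,b',x',x''$ is one if it is. The same claim holds for $A$. Let $Q$ consist of $a$, $b$, and one vertex from each side with the largest neighborhood in $X$.
\QED

In particular, the components $D$ of a region belong to $\QQ_1$, and the sets $C_D$ belong to $\QQ_2$. Call a flip {\em good} if $\alpha(\nn(D))\ge k$ for every component $D$ of its region. The next lemma says that other flips are never needed.

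\begin{lem}
\label{lem:good}
Let the instance be reduced, and suppose that a set heavier than $I$ is $k$-reachable. Then there is a sequence $I=M_0,\ldots,M_m$ with $w(M_m)>w(I)$ in which every pair $(M_{j-1},M_j)$ is a good flip.
\end{lem}
\PF
First ignore goodness. Follow a $k$-sequence to a heavier set, and maintain a maximal independent set $M$ that contains the current set, starting with $M=I$. When a vertex $z\notin M$ is added, replace $M$ by a maximal independent set containing $(M\bs N(z))+z$. This is a flip, since every new vertex has a neighbor in $M\cap N(z)$. So a sequence of flips exists. Choose one with $m$ minimum, and let $F_j=M_{j-1}\Delta M_j$.

Suppose that $\alpha(\nn(D))<k$ for a component $D$ of some $\nn(F_i)$. Put $S=N(D)$ and $C=C_D\supseteq F_i$. Both $M_{i-1}$ and $M_i$ avoid $S$. Let $M_p,\ldots,M_q$ be the longest run of consecutive sets that includes these two and avoids $S$. For $p\le j\le q$, replace $M_j$ by
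\[M_j'=(M_j\bs C)\cup\mu(C).\]
This set is independent, and at least as heavy as $M_j$. It is also maximal. Indeed, it meets both $C$ and $D$, so it dominates $S$ by Lemma~\ref{lem:sep}(a), and it is maximal within each component of $G-S$.

For $p<j\le q$, the set $F_j$ lies in one component of $G-S$. If that component is $C$, then $M'_{j-1}=M'_j$. This happens for $j=i$. Otherwise $(M'_{j-1},M'_j)$ is a flip, since $|\mu(C)|=\alpha(C)$.

Suppose that $p>0$, so that $M_{p-1}$ meets $S$. No vertex of $M_{p-1}\cap S$ is complete to $D$, for then $M_{p-1}\cap M_p$ would be an independent subset of $\nn(D)$ of size at least $k$. So $M_{p-1}\cap S$ is complete to $C$, and $M_{p-1}$ avoids $C$. It follows that $M_{p-1}\cap M'_p=M_{p-1}\cap M_p$. The new difference $(F_p\bs C)\cup\mu(C)$ is connected, because the neighbors of $C$ in $F_p$ are exactly the vertices of $M_{p-1}\cap S$, and these are complete to $C$. So $(M_{p-1},M'_p)$ is a flip. In the same way, $(M'_q,M_{q+1})$ is a flip if $q<m$.

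If $p=0$, then $D$ is a block. It is large, because $|I\bs D|\le\alpha(\nn(D))<k$. By (R1) the block $C$ is small, and by (R2) we get $M_0'=I$. In all cases, deleting repetitions gives a shorter sequence of flips from $I$ to a heavier set, a contradiction.
\QED

It remains to trace good flips in $\AAA$. A flip with region $Z$ is represented by $\mu(Z)$, which is a vertex of $\AAA$ by Lemma~\ref{lem:flip}.

\begin{lem}
\label{lem:restrict}
Let $Z$ be the region of a good flip. Let $Q\not\subseteq Z$ be the difference of a flip, or a member of $\QQ_1$. If $\alpha(Z\bs N[Q])\ge k$, then $\mu(Z)\approx\mu(Z\bs N[Q])$.
\end{lem}
\PF
If $Q$ splits no component of $Z$, then $\mu(Z\bs N[Q])\subseteq\mu(Z)$. Otherwise, by Lemma~\ref{lem:sep}(c), it splits exactly one component $D$, and $C=C_D$ is contained in $N[Q]$. Since $Z$ avoids $N(C)=N(D)$, we get $Z\bs N[Q]\subseteq\nn(C)$. So $\alpha(\nn(C))\ge k$. Also $\alpha(\nn(D))\ge k$, because the flip is good. Hence the four sets
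\[\mu(Z),\qquad\mu(\nn(C)),\qquad\mu(\nn(D)),\qquad\mu(Z\bs N[Q])\]
are vertices of $\AAA$. We check that consecutive ones have an independent union. By Lemma~\ref{lem:sep}(b), all components of $\nn(C)$ are components of $Z$, so the second set is contained in the first. The second and third are both contained in $\mu(V\bs N(D))$. Finally, every component of $Z\bs N[Q]$ either lies in $D$, or is a component of $Z$ outside $C$ and hence a component of $\nn(D)$. So the fourth set consists of vertices of the third and of an independent subset of $D$.
\QED

\begin{lem}
\label{lem:link}
If $(M^-,M)$ and $(M,M^+)$ are good flips with regions $Z$ and $Z'$, then $\mu(Z)\approx\mu(Z')$.
\end{lem}
\PF
Let $F$ and $F'$ be the two differences, and let $U=Z\cap Z'$.

\medskip\noindent{\bf Case 1:} $F$ and $F'$ are anticomplete.\\
Let $D$ be the component of $Z$ containing $F'$, and let $D'$ be the component of $Z'$ containing $F$. Then $\nn(D')\subseteq Z$ and $\nn(D)\subseteq Z'$. As the flips are good, Lemma~\ref{lem:restrict} gives $\mu(Z)\approx\mu(\nn(D'))$ and $\mu(Z')\approx\mu(\nn(D))$.

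To see that $\mu(\nn(D))\cup\mu(\nn(D'))$ is independent, let $W$ and $W'$ be components of $\nn(D)$ and $\nn(D')$ whose union is connected. We show that $W=W'$. The set $C_D$ is a connected subset of $Z'$ containing $F$, so it lies in $D'$ and is anticomplete to $W'$. Hence $W\ne C_D$, and $W$ is a component of $Z$ by Lemma~\ref{lem:sep}(b). Likewise, $W'$ is a component of $Z'$. Since $W\cup W'$ is a connected subset of $U$, we get $W=W'$.

\medskip\noindent In the other two cases, $F'\not\subseteq Z$ and $F\not\subseteq Z'$.

\medskip\noindent{\bf Case 2:} $F$ and $F'$ are not anticomplete, and $\alpha(U)\ge k$.\\
Lemma~\ref{lem:restrict}, applied twice, gives $\mu(Z)\approx\mu(U)\approx\mu(Z')$.

\medskip\noindent{\bf Case 3:} $F$ and $F'$ are not anticomplete, and $\alpha(U)<k$.\\
Suppose that $F'$ splits a component of $Z$. By Lemma~\ref{lem:sep}(c), some vertex of $F'$ is complete to $F$. Then $M\cap Z'$ avoids $F$, so it is a subset of $U$ of size at least $k$, a contradiction. Symmetrically, $F$ splits no component of $Z'$. So $U$ is a union of components of $Z$, and also a union of components of $Z'$. Put $K=Z\bs U$ and $K'=Z'\bs U$. Then $M\cap K\subseteq F'$ and $M\cap K'\subseteq F$. If $K$ and $K'$ are anticomplete, then $\mu(Z)\cup\mu(Z')$ is independent, and we are done.

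Otherwise, some $y\in K'$ has a neighbor in a component $D$ of $K$. The set $M\cap D$ is nonempty and lies in $F'$, so $y$ is not complete to $D$. By Lemma~\ref{lem:sep}(a), $y$ is complete to $F$. Every component of $K'$ contains a vertex of $M\cap K'\subseteq F$, and thus a neighbor of $y$. Hence $K'$ is a single component of $Z'$, and $K'\in\QQ_1$.

The set $M\cap Z$ lies in $U\cup F'$, so it is contained in $Z\bs N[K']$. Lemma~\ref{lem:restrict} now gives $\mu(Z)\approx\mu(Z\bs N[K'])$. Finally, $U$, $K\bs N[K']$ and $K'$ are pairwise anticomplete, so $\mu(Z\bs N[K'])\cup\mu(Z')$ is independent.
\QED

\begin{propo}
\label{propo:P5}
In polynomial time, we can find a $k$-reachable set heavier than $I$, or conclude that there is none.
\end{propo}
\PF
If $I$ is not maximal, we add a vertex. If (R2) fails for $D$, we remove $I\cap D$ and add the heavier set $\mu(D)$. If (R1) fails, we apply Lemma~\ref{lem:reduce} and recurse, with the same slack. The subinstances are disjoint and there are at least two of them, so there are $O(n)$ calls in total.

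For a reduced instance, we compute $P\cup\mu(\nn(P))$ for every $P\approx I$. All these sets are $k$-reachable. We claim that one of them is heavier than $I$ if any $k$-reachable set is. Take $M_0,\ldots,M_m$ from Lemma~\ref{lem:good}, and let $Z_j$ be the region of $(M_{j-1},M_j)$.

Every component $D$ of $Z_1$ is a block. If $D$ were large, then (R1) and (R2) would give $\mu(\nn(D))=I\bs D$, so $\alpha(\nn(D))<k$, although the first flip is good. So $D$ is small, and $\mu(D)=I\cap D$ by (R2). Thus $\mu(Z_1)\subseteq I$, and Lemma~\ref{lem:link} gives
\[I\approx\mu(Z_1)\approx\cdots\approx\mu(Z_m).\]
Let $P=\mu(Z_m)$. Then $w(P)\ge w(M_m\cap Z_m)$, and $M_m\bs Z_m\subseteq\nn(P)$. Hence $P\cup\mu(\nn(P))$ is at least as heavy as $M_m$.
\QED

\section{Summary of the Algorithms}

\begin{thm}
\label{thm:main}
Let $I$ and $J$ be independent sets in a graph $G$ that is fork-free or $P_5$-free. It can be decided in polynomial time whether $I\tjr J$.
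\end{thm}
\PF
We may assume that $|I|=|J|=k+1$. By Theorem~\ref{thm:KMM}, we have to decide whether $J$ is $k$-reachable from $I$. Note that $k$-reachability is an equivalence relation.

Let $G$ be fork-free. By repeated use of Propositions~\ref{propo:one} and~\ref{propo:two}, we find $k$-optimal sets $I^*$ and $J^*$ that are $k$-reachable from $I$ and $J$, respectively. If $|I^*|\ne|J^*|$, the answer is NO. If $|I^*|=|J^*|\ge k+2$, Proposition~\ref{propo:two} gives the answer. Otherwise $I$ is itself $k$-optimal, so every set obtained from it by jumps is maximal. Then $I\tjr J$ is equivalent to $I\tsr J$, which we decide by Theorem~\ref{thm:BBM}.

Let $G$ be $P_5$-free. Repeated use of Proposition~\ref{propo:P5} with unit weights leads from $J$ to a $k$-optimal set $J^*$. Now give weight $n+2$ to the vertices of $J^*$ and weight $n+1$ to all others. These weights satisfy~(\ref{eq:w}). In $O(n^2)$ further rounds, we find a heaviest set $I^*$ among those $k$-reachable from $I$. The set $J^*$ is the unique heaviest set of size at most $|J^*|$. So $J$ is $k$-reachable from $I$ if and only if $I^*=J^*$.
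\QED

\section{Other Forbidden Subgraphs}
\label{sec:other}

Our two hardness results are reductions from nondeterministic constraint logic~\cite{HD}. In the first, bits are stored on 4-cycles, and are changed through a dense set of vertices that allows only one change at a time. This resembles the role of the clique in the reduction for split graphs~\cite{Split}.

\begin{thm}[*]
\label{thm:P7}
TJ-Reachability is \PSPACE-complete in $P_7$-free graphs, even for maximum independent sets.
\end{thm}

The second uses matchings that leave a single vertex uncovered. The weights restrict how this vertex can travel, in the spirit of sliding puzzles with one empty cell~\cite{Rush}.

\begin{thm}[*]
\label{thm:matching}
The following problem is \PSPACE-complete. Given a bipartite graph with edge weights in $\{5,6,7\}$, an integer $k$, and two matchings of weight greater than $k$, decide whether one can be turned into the other by adding and removing single edges, through matchings of weight at least $k$.
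\end{thm}

\begin{thm}
\label{thm:TJclass}
Let $H$ be a connected graph other than $P_6$, $S_{1,1,3}$ and $S_{1,1,4}$. In $H$-free graphs, TJ-Reachability is polynomial if $H$ is an induced subgraph of the fork or of $P_5$, and \PSPACE-complete otherwise.
\end{thm}
\PF
We first prove hardness for $H=S_{1,2,2}$. Take an instance from Theorem~\ref{thm:matching}. Obtain $G$ from its line graph by replacing each vertex $e$ with $w(e)$ pairwise nonadjacent copies that have the same neighbors, where $w(e)$ is the weight of $e$. No two vertices of $S_{1,2,2}$ have the same neighborhood, so an induced $S_{1,2,2}$ in $G$ would use at most one copy of each $e$. Since line graphs are claw-free, $G$ is $S_{1,2,2}$-free.

An independent set $X$ of $G$ projects to a matching of weight at least $|X|$. So a $k$-sequence projects to a valid sequence of matchings, with repetitions. Conversely, a valid sequence of matchings lifts to a $k$-sequence by adding or removing all copies of an edge one by one. Choose $k+1$ copies of the edges of each given matching as $I$ and $J$. By Theorem~\ref{thm:KMM}, $I\tjr J$ if and only if the matching instance is positive.

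By Theorem~\ref{thm:BBM}, it remains to consider paths and the trees $S_{a,b,c}$ with $a\le b\le c$. If $b\ge 2$, the tree contains $S_{1,2,2}$. The graphs $P_t$ with $t\ge 7$ and $S_{1,1,c}$ with $c\ge 5$ contain $P_7$, so Theorem~\ref{thm:P7} applies. Apart from the three exceptions, all other cases are covered by Theorem~\ref{thm:main}.
\QED

\begin{thm}
\label{thm:TSclass}
Let $H$ be any graph. In $H$-free graphs, TS-Reachability is polynomial if $H$ is an induced subgraph of a fork together with some number $r$ of isolated vertices, and \PSPACE-complete otherwise.
\end{thm}
\PF
If some component of $H$ is neither a path nor an $S_{a,b,c}$, use Theorem~\ref{thm:BBM}. If $H$ has an induced $2K_2$, then split graphs are $H$-free, and the problem is \PSPACE-complete in split graphs~\cite{Split}. Otherwise $H$ has at most one component with an edge. That component is $P_5$-free, so it is an induced subgraph of the fork.

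Now suppose that no induced fork of $G$ is anticomplete to $r$ independent vertices, and let $|I|=|J|=m$. If $m<r+10$, we search all independent sets of size $m$. So let $m\ge r+10$. By Lemma~\ref{lem:count}, no slide decreases the number of tokens in a neighborhood $N(c)$ from three to two. Hence a vertex with at least three neighbors in $I$ never receives a token. We delete all such vertices, and answer NO if one of them is in $J$. In the remaining graph, every induced fork is anticomplete to at least $m-10\ge r$ vertices of $I$. So that graph is fork-free, and Theorem~\ref{thm:BBM} applies.
\QED

\section{Discussion}

For connected $H$, token jumping remains open for $P_6$, $S_{1,1,3}$ and $S_{1,1,4}$. A polynomial algorithm in any of these cases would also compute the independence number in that class. To see this, let $I$ and $J$ be the two sides of a copy of $K_{t+1,t+1}$ that is added to $G$ as a new component. The graph stays $H$-free, and $I\tjr J$ holds if and only if $\alpha(G)\ge t$. For $P_6$-free graphs, computing the independence number in polynomial time is already a difficult theorem~\cite{GKPP}. For the other two classes we know of no polynomial algorithm; see~\cite{CR} for the state of this problem for subdivided claws.

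The case of $P_6$ would complete the picture for paths. Our method does not reach it as it stands. In a $P_6$-free graph, a vertex of $N(D)$ need not be complete to either $D$ or $C_D$, and the shortening step in Lemma~\ref{lem:good} depends on this property.

\appendix

\section{The Proof of Theorem~\ref{thm:P7}}

A {\em constraint graph} is a simple cubic graph with edge weights $1$ and $2$. At an AND vertex the weights are $1,1,2$, at an OR vertex they are $2,2,2$, and there are no other vertices. A {\em configuration} is an orientation in which every vertex has incoming weight at least $2$. It is \PSPACE-complete to decide whether one configuration can be turned into another by reversing single edges, through configurations only~\cite{HD}. All problems in this paper belong to \PSPACE\ by Savitch's theorem, so we only prove hardness.

\medskip\noindent{\bf Construction}. Let $E$ be the edge set of a constraint graph, and call the two directions of each edge $0$ and $1$. A {\em rule} for $e\in E$ is a pair $r=(e,\rho)$, where $\rho$ orients the other edges that meet $e$ so that both ends of $e$ have incoming weight at least $2$ for both directions of $e$. There are at most $16$ rules for each edge.

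For each $e\in E$, the graph $G$ has a {\em cell}, which is a 4-cycle with sides $\{e_0,e_0'\}$ and $\{e_1,e_1'\}$. Distinct cells are anticomplete. For each rule $r=(e,\rho)$ there are two nonadjacent {\em rule vertices} $x_r$ and $y_r$, with the following neighbors.
\begin{itemize}
\item $x_r$ is adjacent to the cell of $e$ except for $e_0$, and $y_r$ to the cell of $e$ except for $e_1$.
\item Both are adjacent to $f_{1-\rho(f)}$ and $f'_{1-\rho(f)}$, for every edge $f$ oriented by $\rho$.
\item Both are adjacent to all vertices of all other rules.
\end{itemize}
A configuration is encoded by taking the side $\{e_i,e_i'\}$ whenever $e$ has direction $i$.

\medskip\noindent{\bf Correctness}. Let $V_e$ consist of the cell of $e$ and the vertices of the rules for $e$. The nonadjacent pairs in $V_e$ are
\[\{e_0',e_0\},\quad\{e_0,x_r\},\quad\{x_r,y_r\},\quad\{y_r,e_1\},\quad\{e_1,e_1'\},\]
where $r$ ranges over the rules for $e$. So $\alpha(V_e)=2$. The encodings are therefore maximum independent sets, and every set of that size has two vertices in each $V_e$. A legal reversal of $e$ is simulated by sliding through these five pairs, using the rule that matches the current configuration.

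Conversely, given a maximum independent set, let $e$ have direction $1$ exactly when the set contains $e_1$. A jump stays within one $V_e$, and it changes the direction of $e$ only if it goes between $\{x_r,y_r\}$ and $\{y_r,e_1\}$ for some rule $r=(e,\rho)$. Then $y_r$ is occupied, so no vertex of another rule is. Every edge $f$ oriented by $\rho$ thus has the side $\{f_{\rho(f)},f'_{\rho(f)}\}$ occupied, and the reversal of $e$ is legal.

\medskip\noindent{\bf Induced paths}. Let $P$ be an induced path in $G$. If a rule vertex has a neighbor in a cell, then its nonneighbors in that cell are pairwise nonadjacent. So a part of $P$ that follows a rule vertex and contains no further rule vertex has at most two vertices.

Suppose that $P$ does not contain both vertices of any rule. Then its rule vertices are pairwise adjacent. So either $P$ lies in a cell, or it has at most $2+2+2$ vertices.

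Suppose that $P$ contains $x_r$ and $y_r$, where $r$ is a rule for $e$. The only neighbor of $x_r$ that is not adjacent to $y_r$ is $e_1$, and the only neighbor of $y_r$ that is not adjacent to $x_r$ is $e_0$. If $x_r$ and $y_r$ have no common neighbor on $P$, then $P$ is $x_r,e_1,e_0,y_r$. Otherwise they have exactly one, say $z$, and $P$ has no rule vertex outside $\{x_r,z,y_r\}$. Since $e_0e_1$ is an edge, $P$ continues beyond at most one of $x_r,y_r$, and so it has at most five vertices. Hence $G$ is $P_7$-free.
\QED

\section{The Proof of Theorem~\ref{thm:matching}}

\noindent{\bf Agents and locks}. We first restate constraint logic. There is a {\em lock} $(v,e)$ for every vertex $v$ and incident edge $e$, except when $v$ is an AND vertex and $e$ has weight $2$. Call the two locks at an AND vertex $\ell_v$ and $\ell_v'$. There is an {\em agent} for every edge and for every OR vertex. Each agent has {\em options}, which are lists of one or two locks.
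\begin{itemize}
\item The agent of an edge $e$ has one option for each end $v$, meaning that $e$ points away from $v$. It consists of the lock $(v,e)$ if this exists, and is $(\ell_v,\ell_v')$ otherwise.
\item The agent of an OR vertex $v$ has three options, each consisting of one lock $(v,e)$.
\end{itemize}
The only lock of a one-lock option is both its first and its last lock. The options of an agent are pairwise disjoint. The only agent that uses both $\ell_v$ and $\ell_v'$ is that of the edge of weight $2$ at $v$.

In a {\em state}, every agent holds the locks of one of its options, and no lock is held twice. In a {\em switch}, one agent changes to an option whose locks are free. The edge agents of a state describe a configuration, and every configuration arises in this way. The agent of an OR vertex $v$ can switch freely among the edges that point to $v$. In particular, it can release an edge that is about to be reversed legally. So two configurations are connected by reversals if and only if any two corresponding states are connected by switches.

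\medskip\noindent{\bf Construction}. We call the vertices on the two sides of our bipartite graph {\em places} and {\em pebbles}. The places are $o$, a place $z_\ell$ for every lock $\ell$, a place $f_x$ for every agent $x$, and a place $g_v$ for every AND vertex $v$. The pebbles are as follows.
\begin{itemize}
\item For each agent $x$, a pebble $a_x$. It is adjacent to $o$, and to $z_\ell$ whenever $\ell$ is the last lock of an option of $x$.
\item For each lock $\ell$, a pebble $t_\ell$. It is adjacent to $z_\ell$, to $f_x$ whenever $\ell$ is the first lock of an option of $x$, and to $g_v$ if $\ell=\ell_v'$.
\item For each AND vertex $v$, a pebble $c_v$. It is adjacent to $g_v$ and $z_{\ell_v}$.
\end{itemize}
There is one more place than there are pebbles. Assign the potentials
\[\pi(o)=\pi(t_\ell)=\pi(c_v)=2,\qquad\pi(z_\ell)=3,\qquad\pi(a_x)=\pi(f_x)=\pi(g_v)=4.\]
The weight of an edge is the sum of the potentials of its ends, which is $5$, $6$ or $7$. Let $k$ be the sum of all potentials minus $9$. A matching has weight at least $k$ exactly when the uncovered vertices have total potential at most $9$. It then leaves one or three vertices uncovered.

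Call a matching that covers all pebbles a {\em position}, and its uncovered place the {\em hole}. A valid sequence between positions consists of {\em moves}, each of which removes the edge at a pebble $p$ and then matches $p$ to the hole. Moving $p$ between places $u$ and $u'$ is allowed exactly when $\pi(p)+\pi(u)+\pi(u')\le 9$. So the allowed moves are these: $a_x$ moves to or from $o$, $t_\ell$ moves to or from $z_\ell$, and $c_v$ moves between its two places.

A state $\sigma$ is encoded by the following {\em standard position}, whose hole is $o$. If $x$ holds the single lock $\ell$, then $t_\ell$ is on $f_x$ and $a_x$ is on $z_\ell$. If $x$ holds $(\ell_v,\ell_v')$, then $t_{\ell_v}$ is on $f_x$, $c_v$ is on $z_{\ell_v}$, $t_{\ell_v'}$ is on $g_v$, and $a_x$ is on $z_{\ell_v'}$. Every other $t_\ell$ is on $z_\ell$, and every other $c_v$ is on $g_v$. Standard positions have weight $k+7$.

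\medskip\noindent{\bf Correctness}. For a state $\sigma$ and an agent $x$, define the {\em neutral position} in the same way, except that $x$ holds no lock and $a_x$ is on $o$. Its hole is $f_x$. We list all positions that can be reached from it while $a_x$ stays on $o$. During this time no other pebble $a_y$ can move. Apart from undoing the previous move, the only possibilities are the following.
\begin{enumerate}[(1)]
\item When the hole is $f_x$, move $t_\ell$ there, where $\ell$ is free and is the first lock of an option of $x$. The hole becomes $z_\ell$.
\item If $\ell=\ell_v$ for an AND vertex $v$, then next move $c_v$ from $g_v$ to $z_\ell$. The hole becomes $g_v$.
\item If moreover $\ell_v'$ is free, then next move $t_{\ell_v'}$ to $g_v$. The hole becomes $z_{\ell_v'}$.
\end{enumerate}
So these positions form a tree. The pebble $a_x$ can leave $o$ after step (1) exactly when $\ell$ is also the last lock of an option of $x$, that is, when $\ell$ alone is an option of $x$. It can leave after step (3) exactly when $x$ also uses $\ell_v'$, that is, when $(\ell_v,\ell_v')$ is an option of $x$. It cannot leave at any other time. The exits from the tree thus lead precisely to the standard positions of $\sigma$ and of the states obtained from $\sigma$ by a switch of $x$.

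Every move from the standard position of $\sigma$ puts some $a_x$ on $o$, and so enters the tree of $\sigma$ and $x$. Therefore two standard positions are connected by moves if and only if their states are connected by switches.
\QED

\end{document}
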